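\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tc}{\mathcal{T}_c}
\newcommand{\cf}{\underline}
\newcommand{\qed}{\hspace*{2ex}\hfill$\square$}

\title{A short proof of the non-collision bound\\
for random trajectories in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaudilli\`ere proved that $n$ independent random walks on $\Z^2$, or $n$
Brownian discs in the plane, avoid each other and a family of rectangles of
total perimeter at most $p$ until a large time $T$ with probability at least
$(\ln T)^{-\nu}$, where $\nu=c_0n^4p^2\ln p$. We give a short proof that
covers both models at once. It consists of a union bound over pairs and two
explicit routes for the particles, and it needs no potential theory in
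$\R^{2n}$, no induction on the obstacles and no strong approximation. It also
gives the smaller exponent $c_1n^2(n+p)^2$, for all $T\geq16$.
\end{abstract}

\section{Results, background and strategy}

\subsection{Main results}

Let $n$ particles $Z_1,\dots,Z_n$ move independently among a finite, possibly
empty, set $S$ of fixed obstacles. We write $\cf Z=(Z_1,\dots,Z_n)$, and
$P_{\cf z}$ for the law of the system started from $\cf z=(z_1,\dots,z_n)$.
The distances $d_1$, $d_2$, $d_\infty$ are those of the usual norms on $\R^2$.

{\em On the lattice}, the particles are simple random walks on $\Z^2$ that
jump at rate~1. An obstacle is a non-empty set
$R=([a,b]\times[c,d])\cap\Z^2$, and $\partial R$ is the set of sites at
$d_1$-distance 1 from $R$. The first collision time is
\[
\Tc:=\inf\Big\{t\geq0:\ \inf_{i\neq j}d_1(Z_i(t),Z_j(t))\wedge
\inf_{i,\,R\in S}d_1(Z_i(t),R)=1\Big\}.
\]

\begin{thm}[Gaudilli\`ere \cite{G}]\label{thm1}
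For some absolute constant $c_0>0$, the following is true on the lattice for
all $n,p\geq2$. Suppose that $\sum_{R\in S}|\partial R|\leq p$, that
$d_\infty(R,R')>3$ for distinct $R,R'\in S$, and that
\[
d_1(z_i,z_j)>1\quad(i\neq j),\qquad
d_\infty(z_i,R)>3\quad(i\leq n,\ R\in S).
\]
Then, with $\nu=c_0n^4p^2\ln p$,
\[
P_{\cf z}(\Tc>T)\geq(\ln T)^{-\nu}\qquad\text{for all }T\geq\exp(\nu^2).
\]
\end{thm}

{\em In the plane}, the $Z_i$ are Brownian motions, and a particle at $z$
occupies the closed disc $\hat z$ of centre $z$ and diameter 1. An obstacle is
a non-empty rectangle $R=[a,b]\times[c,d]$, with perimeter $|\partial R|$, and
\[
\Tc:=\inf\Big\{t\geq0:\ \inf_{i\neq j}d_2(Z_i(t),Z_j(t))\wedge
2\inf_{i,\,R\in S}d_2(Z_i(t),R)=1\Big\}.
\]

\begin{thm}[Gaudilli\`ere \cite{G}]\label{thm2}
For some absolute constant $c_0>0$, the following is true in the plane for all
$n,p\geq2$. Suppose that $|S|\leq p/4$, that
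$\sum_{R\in S}|\partial R|\leq p$, that $d_\infty(R,R')\geq3$ for distinct
$R,R'\in S$, and that
\[
d_2(\hat z_i,\hat z_j)\geq1\quad(i\neq j),\qquad
d_\infty(\hat z_i,R)\geq3\quad(i\leq n,\ R\in S).
\]
Then, with $\nu=c_0n^4p^2\ln p$,
\[
P_{\cf z}(\Tc>T)\geq(\ln T)^{-\nu}\qquad\text{for all }T\geq\nu^2.
\]
\end{thm}

We obtain both theorems from one stronger estimate.

\begin{thm}\label{thm3}
Put $m:=n(n+p)$. There is an absolute constant $c_1$ such that, under the
hypotheses of either Theorem~\ref{thm1} or Theorem~\ref{thm2},
\[
P_{\cf z}(\Tc>T)\geq(\ln T)^{-c_1m^2}\qquad\text{for all }T\geq16.
\]
\end{thm}

\subsection{Motivations and earlier work}

On the line, non-collision probabilities are given by the determinant of
Karlin and McGregor \cite{KM}, and their decay for Brownian motions was
computed by Grabiner \cite{Gr}. These results use a reflection argument that
has no direct planar analogue. Theorems~\ref{thm1} and~\ref{thm2} were proved
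with a view to the ideal gas approximation of Kawasaki dynamics \cite{GHNOS}.
In that problem $n$ grows with $T$ and the starting configuration is not under
control, so the explicit dependence on $n$ and $p$ and the uniformity in
$\cf z$ and $S$ both matter.

The proof in \cite{G} begins with Brownian particles and one fixed disc. It
builds a subharmonic product of powers of logarithms on $\R^{2n}$, which
requires a lower bound on a quadratic form and the spectrum of a tridiagonal
matrix. General obstacles are then merged scale by scale and handled by
induction on their number. The lattice case is deduced last, through the
Koml\'os--Major--Tusn\'ady coupling.

Later, Cox, Merle and Perkins \cite[Proposition 1.3]{CMP} showed that $n$
walks with fixed distinct starting points do not meet before time $T$ with
probability asymptotic to $c(\cf z)(\ln T)^{-n(n-1)/2}$. Lukins, Tribe and
Zaboronski \cite{LTZ} gave a second proof, by an approximate differential
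equation. These sharp results concern fixed $n$ and $\cf z$ and no obstacles,
and they do not contain Theorem~\ref{thm1}.

Several of our ingredients are borrowed. From \cite{G} we keep the plan of
increasing the separation of the particles by stages, first geometrically and
then on a logarithmic scale (an idea credited there to W.~Werner). The route of
Section~\ref{corridors} is a variant of the first corridor construction in
\cite[Section 3.2]{G}. The estimates for a single pair in Section~\ref{far} are
classical, in the line of Erd\H os and Taylor \cite{ET}. Estimates of this kind
are applied to several well separated walks in \cite{CG,CMP,LTZ}.
Lemma~\ref{tube} is a standard chaining argument. The simplification comes from
the choice of scales in Lemma~\ref{key} and from the simultaneous route of
Lemma~\ref{double}.

\subsection{Strategy and notation}

We measure the separation of a configuration by the smallest {\em horizontal}
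distance from a particle to another particle or to one of at most $2p$ points
marking the obstacles. Once the separation $r$ is large, we let the system run
freely until it reaches $r^{1+\eta}$. During this time a given pair collides
with probability $O(\eta)$. There are $O(m)$ pairs, so for $\eta$ a small
multiple of $1/m$ a union bound succeeds, and correlations between pairs never
have to be studied. This is Section~\ref{far}, and it works as soon as $\ln r$
exceeds a constant times $m\ln m$. In Section~\ref{near} we reach that
threshold by steering the particles: once around the rectangles, and then
repeatedly north and east along free lines, each round doubling $r$.

\subsubsection*{Notation}

The two models are treated together, and on the lattice all starting
configurations lie in $(\Z^2)^n$. The letter $C$ denotes a positive absolute
constant whose value may vary, and $\|\cdot\|$ is the supremum norm on $\R^2$.
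Note that $m\geq8$.

Fix a set $\mathcal O$ of {\em marked points} as follows. On the lattice,
$\mathcal O$ is the union of the sets $\partial R$. In the plane, it consists of
$\lfloor|\partial R|\rfloor+1$ equally spaced points on the boundary of each
$R\in S$, so that every boundary point is within distance $1/2$ of
$\mathcal O$. In both cases $|\mathcal O|\leq2p$.

The {\em relative positions} of a configuration $\cf z$ are the vectors
\[
z_i-z_j\quad(i<j),\qquad z_i-o\quad(i\leq n,\ o\in\mathcal O).
\]
There are at most $2m$ of them. Let $w(\cf z)$ be the smallest of their norms,
and $\delta(\cf z)$ the smallest absolute value of their first coordinates.
Three facts are immediate: $\delta\leq w$; a collision can occur only when
$w\leq1$; and moving each particle by at most $\rho$ in norm changes $w$ and
$\delta$ by at most $2\rho$. Each stage of the proof is a lower bound for an
event
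\[
G(t,r):=\big\{\Tc>t\ \text{ and }\ \delta(\cf Z(t))\geq r\big\}.
\]

\section{Particles that are far apart}\label{far}

\begin{lmm}[Key lemma]\label{key}
There is an absolute constant $A\geq1$ such that, with
\[
\eta:=\frac1{Am}\qquad\text{and}\qquad r_*:=\eta^{-1/\eta},
\]
if $\delta(\cf z)\geq r\geq r_*$ then
$P_{\cf z}\big(G(r^{2+4\eta},r^{1+\eta})\big)\geq1/2$.
\end{lmm}

\noindent{\bf Proof:}
The constants $C$ in this proof do not depend on $A$. Since $r\geq r_*$ and
$\eta\leq1/8$, we have
\[
r^{-\eta}\leq\eta\qquad\text{and}\qquad\eta\ln r\geq1.
\]
Put $t_0:=r^{2-\eta}$ and $t:=r^{2+4\eta}$. Let $Y(s)=Y(0)+W(s)$ be one of the
relative positions of $\cf Z(s)$, so that $\|Y(0)\|\geq r$. The two coordinates
of $W$ are independent copies of a process $\xi$, which is either a simple
random walk on $\Z$ of rate $1/2$ or $1$, or a Brownian motion of variance $1$
or $2$ per unit time. The local central limit theorem
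\cite[Chapter 2]{LL}, or the Gaussian density, gives
\begin{equation}\label{lclt}
P(|\xi(s)-a|\leq b)\leq\frac{Cb}{\sqrt s},\qquad
P(|\xi(s)|\leq1)\geq\frac1{C\sqrt s}
\end{equation}
for $a\in\R$ and $b,s\geq1$. We bound the probabilities of three bad events.

\smallskip
{\em $\|Y\|\leq1$ at some time in $[0,t_0]$.} This forces
$\sup_{s\leq t_0}\|W(s)\|\geq r-1$. By Doob's inequality its probability is at
most $Ct_0/r^2=Cr^{-\eta}\leq C\eta$.

\smallskip
{\em $\|Y\|\leq1$ at some time in $[t_0,t]$.} Let $H$ be the first time
$s\geq t_0$ with $\|Y(s)\|\leq1$. If $\|Y(H+s)-Y(H)\|\leq1$ then
$\|Y(H+s)\|\leq2$. So the strong Markov property at $H$ gives
\[
P(H\leq t)\int_0^tP(\|W(s)\|\leq1)\,ds\ \leq\
\int_{t_0}^{2t}P(\|Y(s)\|\leq2)\,ds.
\]
By \eqref{lclt}, applied to both coordinates, the integral on the left is at
least $(\ln t)/C$ and the one on the right is at most $C\ln(2t/t_0)$. Hence
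\[
P(H\leq t)\leq C\,\frac{\ln2+5\eta\ln r}{\ln r}\leq C\eta.
\]

\smallskip
{\em The first coordinate of $Y(t)$ lies in $[-r^{1+\eta},r^{1+\eta}]$.} By
\eqref{lclt} this has probability at most
$Cr^{1+\eta}/\sqrt t=Cr^{-\eta}\leq C\eta$.

\smallskip
If none of these events occurs for any of the at most $2m$ relative positions,
then $G(t,r^{1+\eta})$ occurs. Its complement therefore has probability at most
$Cm\eta=C/A$, which is at most $1/2$ for $A$ large enough.
\qed

\section{From small to large distances}\label{near}

\subsection{Following a route}

\begin{lmm}\label{tube}
There is an absolute integer constant $\rho_0\geq1$ such that the following
holds for $\rho\geq\rho_0$ on the lattice, and for every $\rho>0$ in the plane.
If $f_1,\dots,f_n:[0,k]\to\R^2$ are $\rho$-Lipschitz and $f_i(0)=z_i$, then
\[
P_{\cf z}\Big(\|Z_i(\rho^2s)-f_i(s)\|\leq\rho\ \text{ for all }i\leq n,\
s\leq k\Big)\geq e^{-Cn(k+1)}.
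\]
\end{lmm}

\noindent{\bf Proof:}
By independence it is enough to treat one particle, started at the origin. Put
$X(s):=Z_1(\rho^2s)/\rho$ and $f:=f_1/\rho$, extended by a constant after time
$k$. In the plane $X$ is a Brownian motion. On the lattice it converges in law
to a multiple of Brownian motion as $\rho\to\infty$, by Donsker's theorem.

The 2-Lipschitz paths $g:[0,1]\to\R^2$ with $g(0)=0$ form a compact set for the
uniform norm, so they have a finite $1/4$-net. With positive probability,
Brownian motion stays at distance less than $1/4$ from a given path of this
net. Hence there are $c>0$ and $\rho_0$ such that, for all these $g$ and all
$\rho$ as in the statement,
\begin{equation}\label{block}
P\Big(\sup_{s\leq1}\|X(s)-g(s)\|\leq\tfrac12\Big)\geq c.
\end{equation}

For an integer $j\geq0$ let $e_j:=X(j)-f(j)$, so that $e_0=0$. If
$\|e_j\|\leq1/2$, apply \eqref{block} to the increments of $X$ after time $j$,
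with $g(s)=f(j+s)-f(j)-se_j$. With conditional probability at least $c$,
\[
\|X(j+s)-f(j+s)-(1-s)e_j\|\leq\tfrac12\qquad\text{for all }s\in[0,1].
\]
Then $\|X-f\|\leq1$ on $[j,j+1]$, and $\|e_{j+1}\|\leq1/2$. We conclude by
repeating this $\lceil k\rceil$ times.
\qed

\medskip
We set $r_0:=4\rho_0$. The two routes below choose their destinations in the
same way. Given $b>0$, call a multiple of $b$ a {\em free abscissa} if it is at
distance at least $b$ from the abscissa of every marked point, and define
{\em free ordinates} likewise. Label the particles $z_i=(x_i,y_i)$ so that
$x_1\leq\dots\leq x_n$, and put
\begin{align*}
x_i'&:=\text{the $i$-th free abscissa in }[x_i,\infty),\\
y_i'&:=\text{the first free ordinate in }[y_i,\infty).
\end{align*}
In each direction a marked point rules out at most two multiples of $b$.
Therefore
\begin{equation}\label{free}
x_i'-x_i\leq(n+4p)b,\qquad y_i'-y_i\leq(n+4p)b,\qquad x_{i+1}'\geq x_i'+b.
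\end{equation}
In particular, every configuration with abscissae $x_1',\dots,x_n'$ has
$\delta\geq b$.

\subsection{Doubling the separation}

\begin{lmm}\label{double}
If $\delta(\cf z)\geq r\geq r_0$, then $P_{\cf z}\big(G(t,2r)\big)\geq e^{-Cm}$
for $t=\frac32(n+4p)r^2$.
\end{lmm}

\noindent{\bf Proof:}
Take $b=3r$ and $\rho=r/4$. The route has two legs. On each of them all the
particles move together, by linear interpolation:
\[
(x_i,y_i)\ \longrightarrow\ (x_i,y_i')\ \longrightarrow\ (x_i',y_i').
\]
On the first leg the abscissae do not change, so $w\geq\delta\geq r$. On the
second leg the ordinates are free, which keeps the particles at distance at
least $b$ from $\mathcal O$. Moreover, the gap between the abscissae of
particles $i$ and $i+1$ is a convex combination of $x_{i+1}-x_i\geq r$ and
$x_{i+1}'-x_i'\geq3r$. Thus $w\geq r$ along the whole route, and $\delta\geq3r$
at its end.

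By \eqref{free}, each particle travels at most $12(n+4p)\rho$ on each leg. So
Lemma~\ref{tube} applies with $k=24(n+4p)$, for which $\rho^2k=t$. With
probability at least $e^{-Cm}$ the particles stay within $\rho$ of the route.
In that case $w\geq r/2>1$ throughout $[0,t]$, and
$\delta(\cf Z(t))\geq3r-r/2\geq2r$.
\qed

\subsection{Corridors}\label{corridors}

The shape and the spacing of the obstacles are used only in the next lemma.

\begin{lmm}\label{start}
Under the hypotheses of Theorem~\ref{thm1} or Theorem~\ref{thm2}, there is a
finite stopping time $\sigma$ such that
$P_{\cf z}\big(G(\sigma,r_0)\big)\geq e^{-Cnm}$.
\end{lmm}

\noindent{\bf Proof:}
Let $h=2$ on the lattice and $h=1$ in the plane. In both cases the obstacles
are at $d_\infty$-distance at least $2h$ from each other and at least $h+2$
from the points $z_i$. Let $R^+$ be the open $d_\infty$-neighbourhood of radius
$h$ of the convex hull of $R$. The $R^+$ are disjoint open rectangles. The
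height of $R^+$ is at most $|\partial R|$ on the lattice and at most
$|\partial R|/2+2$ in the plane, so these heights add up to at most $p$.

Take $b=r_0+1$, and move the particles one at a time, in the order
$n,n-1,\dots,1$. Particle $i$ goes east until its abscissa is $x_i'$. Whenever
it is about to enter some $R^+$, it goes north along the west side of $R^+$ as
far as the corner, and then resumes. It never goes south, so each $R^+$ stops
it at most once. By \eqref{free}, the total length $L$ of the $n$ paths
satisfies
\[
L\leq n\big((n+4p)b+p\big)\leq Cm.
\]

The boundary of one $R^+$ meets no other $R^+$, so the particles stay at
$d_\infty$-distance at least $h$ from the obstacles. They also stay at distance
at least 2 from each other, for $d_1$ on the lattice and $d_2$ in the plane.
Indeed, this is true initially. While particle $i$ moves:
\begin{itemize}
\item a particle $j>i$ has already arrived, at abscissa $x_j'\geq x_i'+b$;
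\item a particle $j<i$ is still at $z_j$, with $x_j\leq x_i$. Particle $i$
cannot be stopped by any $R^+$ before it has gone two units east, and going
east increases its distance to $z_j$. From then on its abscissa is at least
$x_j+2$.
\end{itemize}
At the end of the route $\delta\geq b$.

On the lattice the route is a sequence of $L$ nearest-neighbour jumps without
collision. These are the first $L$ jumps of the system with probability
$(4n)^{-L}\geq e^{-Cnm}$, and we let $\sigma$ be the time of the $L$-th jump.

In the plane, apply Lemma~\ref{tube} with $\rho=1/4$ and $k=4L$, and put
$\sigma=\rho^2k$. With probability at least $e^{-Cnm}$ every particle stays
within $1/4$ of the route in norm, hence at Euclidean distance less than $1/2$
from it. Then no collision occurs, and $\delta(\cf Z(\sigma))\geq b-1/2\geq r_0$.
\qed

\subsection{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

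Let $T\geq16$, so that $\ln\ln T\geq1$. Starting from $r_0$, define
\[
r_{k+1}:=\begin{cases}2r_k&\text{if }r_k<r_*,\\
r_k^{1+\eta}&\text{if }r_k\geq r_*,\end{cases}
\]
and let $K$ be the first index with $r_K\geq T$. We first apply
Lemma~\ref{start}. Then, for $k=0,\dots,K$, we pass from $\delta\geq r_k$ to
$\delta\geq r_{k+1}$, by Lemma~\ref{double} if $r_k<r_*$ and by Lemma~\ref{key}
otherwise. The last stage alone lasts longer than $r_K\geq T$. By the strong
Markov property,
\[
P_{\cf z}(\Tc>T)\geq e^{-Cnm}\,e^{-CmN_1}\,2^{-N_2},
\]
where $N_1$ and $N_2$ count the stages of the two kinds. A stage of the first
kind doubles $r_k$, and one of the second kind multiplies $\ln r_k\geq1$ by
$1+\eta$. Hence
\[
N_1\leq2+\log_2(r_*\wedge T),\qquad
N_2\leq2+\frac{\ln\ln T}{\ln(1+\eta)}\leq Cm\ln\ln T,
\]
and so
\begin{equation}\label{final}
-\ln P_{\cf z}(\Tc>T)\leq Cm\big(n+\ln(r_*\wedge T)+\ln\ln T\big).
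\end{equation}
Now $\ln(r_*\wedge T)\leq\eta^{-1}\ln\ln T$. This is clear if
$\ln T\leq\eta^{-1}$, and otherwise it follows from
$\ln r_*=\eta^{-1}\ln\eta^{-1}$. Since $\eta^{-1}=Am$ and $n\leq m$, the
right-hand side of \eqref{final} is at most $Cm^2\ln\ln T$. This proves
Theorem~\ref{thm3}.

Finally, $n+p\leq np$ for $n,p\geq2$, so $m^2\leq n^4p^2$. With
$c_0:=\max(1,c_1/\ln2)$ we get $\nu\geq c_1m^2$ and $\exp(\nu^2)\geq\nu^2\geq16$.
Theorems~\ref{thm1} and~\ref{thm2} follow.
\qed

\section{Concluding remarks}

The factor $m^2$ in Theorem~\ref{thm3} is the price of the first stages only.
Since $\ln r_*\leq Cm\ln m$, inequality \eqref{final} also gives
\[
P_{\cf z}(\Tc>T)\geq e^{-Cm^2\ln m}\,(\ln T)^{-Cn(n+p)}
\qquad\text{for all }T\geq16,
\]
uniformly in $\cf z$ and $S$. For bounded $p$ this exponent is of order $n^2$.
On the lattice that order cannot be improved: two walks must be neighbours
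before they meet, so the asymptotics of \cite{CMP} bound our probability from
above. We do not identify the exact exponent in the presence of obstacles, and
we do not address the suggestion in \cite[Section 4.2]{G} that it can be taken
independent of $p$.

\end{document}
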